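\documentclass[a4paper]{amsart}
\usepackage{amssymb,amscd,mathrsfs}

\title{The higher Adams differentials in a cofiber sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55T15, 55Q50}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coim}{coim}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
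\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\hFil}{\widehat{\Fil}}
\newcommand{\from}{\leftarrow}

\begin{document}

\begin{abstract}
We show that every differential in the Adams spectral sequence for the
fiber of an arbitrary map of spectra can be read off from a relative
spectral sequence, whose $E_2$-term lies in a long exact sequence with
those of the source and target.  The first case is the formula of Bruner
and Rognes for one component of~$d_2$.  We also extend their formula to
$d_r$ and $r$-fold extensions, and show that these extensions are the
only obstructions to realizing a submodule of the cohomology of a
spectrum.  As an application we determine the Adams spectral sequence
for the connective image-of-$J$ homology of a large class of spectra,
from $E_3$ onward.
\end{abstract}

\maketitle

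\section{Introduction}

Fix a prime~$p$, and consider a cofiber sequence
\begin{equation} \label{eq:XYZ}
X \overset{f}\longrightarrow Y \overset{g}\longrightarrow Z
	\overset{h}\longrightarrow \Sigma X \,.
\end{equation}
The spectra under study are bounded below, their mod~$p$ cohomology
$H^*$ has finite type, and their homotopy groups are implicitly
$p$-completed.  For a module $M$ over the Steenrod algebra~$A$ we write
$\Ext^{s,t}(M)$ for $\Ext_A^{s,t}(M, \bF_p)$.  In the notation
of~\cite{BR22}, the kernel~$K$, image~$I$ and cokernel~$C$ of $g^*$ give
extensions
\begin{gather*}
0 \to C \overset{i}\longrightarrow H^*X
	\overset{q}\longrightarrow \Sigma^{-1} K \to 0 \,, \\
0 \to I \overset{i_Y}\longrightarrow H^*Y
	\overset{q_Y}\longrightarrow C \to 0 \,, \qquad
0 \to K \overset{i_Z}\longrightarrow H^*Z
	\overset{q_Z}\longrightarrow I \to 0 \,,
\end{gather*}
with connecting homomorphisms $\delta_X$, $\delta_Y$ and~$\delta_Z$
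in~$\Ext$.  Bruner and Rognes \cite[Thm.~1.1]{BR22} proved that
$$
i^* d_2 q^* = \pm \delta_Y \delta_Z
$$
in the Adams spectral sequence for~$X$.  This describes one of the four
components of the first differential.  We describe all four components
of every differential.

We view $d_r$ as an additive relation on~$E_2$, consisting of the pairs
$(x,y)$ of classes that survive to $E_r$ and satisfy $d_r[x] = [y]$.
Relations can be composed and inverted.  The \emph{rank} of a relation
$R \subset U \times V$ is $\rk R = \dim R(U)/R(0)$; for $d_r$ this is its
usual rank on~$E_r$.  All formulas for differentials are asserted up to
signs that depend only on degrees.

In Section~\ref{sec:cofiber} we attach to $g$ a \emph{relative spectral
sequence} $(E_r(g), d'_r)$, indexed as an Adams spectral sequence.  Its
$E_2$-term is the hyper-$\Ext$ of the two-term complex~$g^*$, so there
are long exact sequences
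\begin{gather}
\cdots \to E_2^{s-1,t}(Z) \overset{h'}\longrightarrow E_2^{s,t}(g)
	\overset{f'}\longrightarrow E_2^{s,t}(Y)
	\overset{g_*}\longrightarrow E_2^{s,t}(Z) \to \cdots \,,
	\label{eq:les1} \\
\cdots \to \Ext^{s-2,t}(K) \xrightarrow{\delta_Y \delta_Z} \Ext^{s,t}(C)
	\overset{\iota}\longrightarrow E_2^{s,t}(g)
	\overset{\rho}\longrightarrow \Ext^{s-1,t}(K) \to \cdots \,.
	\label{eq:les2}
\end{gather}
The first of these comes from a cofiber sequence of towers.  In
particular, $f'$ and $h'$ extend to maps of spectral sequences.

\begin{theorem} \label{thm:main}
For every cofiber sequence~\eqref{eq:XYZ} we have
$\delta_X = \rho d'_2 \iota$ and $i^* d_2 q^* = \delta_Y \delta_Z$, and
there are equalities of additive relations
\begin{align*}
i^* d_r q^* &= \iota^{-1} d'_{r-1} \rho^{-1} && (r\ge3), \\
i^* d_r (i^*)^{-1} &= \iota^{-1} d'_r \, \iota && (r\ge2), \\
(q^*)^{-1} d_r q^* &= \rho \, d'_r \, \rho^{-1} && (r\ge2), \\
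(q^*)^{-1} d_r (i^*)^{-1} &= \rho \, d'_{r+1} \iota && (r\ge2).
\end{align*}
In each bidegree the rank of $d_r$ is the sum of the ranks of these four
components.  Hence the relative spectral sequence and the algebraic
sequence~\eqref{eq:les2} determine the entire Adams spectral sequence
for~$X$, up to an isomorphism of spectral sequences of bigraded vector
spaces.
\end{theorem}

When the Adams spectral sequences for $Y$ and~$Z$ collapse, the relative
spectral sequence can be eliminated from the answer.  Write $\Fil^s$ for
the Adams filtration, and $\bar y \in E_2^{s,*}$ for the class of
$y \in \Fil^s$.  For $k\ge0$ let $g_k$ be the relation from
$E_2^{s,t}(Y)$ to $E_2^{s+k,t+k}(Z)$ that consists of the pairs
$(\bar y, \overline{gy})$ with $y \in \Fil^s \pi_{t-s}(Y)$ and
$gy \in \Fil^{s+k} \pi_{t-s}(Z)$.

\begin{theorem} \label{thm:collapse}
If the Adams spectral sequences for $Y$ and~$Z$ collapse at~$E_2$, then
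$\delta_X = i_Z^* g_1 q_Y^*$ and
\begin{align*}
i^* d_r q^* &= \delta_Y (q_Z^*)^{-1} \, g_{r-2} \, (i_Y^*)^{-1} \delta_Z
	&& (r\ge3), \\
i^* d_r (i^*)^{-1} &= \delta_Y (q_Z^*)^{-1} \, g_{r-1} \, q_Y^*
	&& (r\ge2), \\
(q^*)^{-1} d_r q^* &= i_Z^* \, g_{r-1} \, (i_Y^*)^{-1} \delta_Z
	&& (r\ge2), \\
(q^*)^{-1} d_r (i^*)^{-1} &= i_Z^* \, g_r \, q_Y^* && (r\ge2).
\end{align*}
Thus $H^*(g)$ and the filtered homomorphism $\pi_*(g)$ determine the
Adams spectral sequence for~$X$.
\end{theorem}

Among all these components, only $i^* d_2 q^*$ is determined by the long
exact sequence in cohomology (Remark~\ref{rem:sharp}).  There is
nevertheless a Yoneda product formula for each~$d_r$, in terms of a
longer exact sequence.  Let
\begin{equation} \label{eq:CN}
0 \to C \overset{i}\longrightarrow H^*X \overset{q}\longrightarrow N \to 0
\end{equation}
be any extension of $A$-modules.  A \emph{resolution of length~$r\ge2$}
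of~\eqref{eq:CN} is a tower
$X = X^0 \from X^1 \from \dots \from X^{r-1} \from X^r = 0$, with layers
$Y^a = \Sigma^a (X^a/X^{a+1})$, such that $H^*Y^0 \to H^*X$ has
image~$C$, the map $H^*X \to H^*X^{r-1}$ has kernel~$C$, and the
resulting sequence
$$
0 \from C \from H^*Y^0 \from H^*Y^1 \from \dots \from H^*Y^{r-1}
	\from \Sigma^{r-1} N \from 0
$$
is exact.  Let $e \in \Ext_A^{r,r-1}(C, N)$ be the class of this
sequence.  A resolution of length~$2$ is the same as a cofiber
sequence~\eqref{eq:XYZ} with $N = \Sigma^{-1} K$.

\begin{theorem} \label{thm:yoneda}
A resolution of length~$r$ gives bigraded subgroups
$\cZ \subset \Ext(N)$ and $\cB \subset \Ext(C)$ with the following
properties.
\begin{enumerate}
\item
If $x \in \cZ$, then $q^* x$ survives to $E_r(X)$, and $d_r(q^* x)$ has
a representative~$y$ for which $i^* y$ is the Yoneda product~$xe$.
\item
For every $x \in \Ext(N)$ such that $q^* x$ survives to $E_r(X)$, and
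every representative $y$ of $d_r(q^* x)$, we have
$i^* y \equiv xe \bmod \cB$.
\item
$\cZ^{s,t} = \Ext^{s,t}(N)$ if $\Ext^{s+k,t+k-1}(N) = 0$ for
$2 \le k < r$, and $\cB^{s,t} = 0$ if $\Ext^{s-k,t-k+1}(C) = 0$ for
$2 \le k < r$.
\end{enumerate}
\end{theorem}

The groups $\cZ$ and $\cB$ are the cycles and boundaries for
differentials $d_2, \dots, d_{r-1}$ that the resolution puts on
$\Ext(N)$ and $\Ext(C)$.  For $r=2$ there are no such differentials, and
we recover the formula of~\cite{BR22}.  We deduce
Theorem~\ref{thm:yoneda} from Theorem~\ref{thm:tower}, which holds for
all finite towers, with no exactness hypothesis.  The next result shows
that whenever $e$ vanishes, a longer resolution takes over.

\begin{theorem} \label{thm:dichotomy}
For every extension~\eqref{eq:CN}, exactly one of the following holds.
\begin{enumerate}
\item
It is the cohomology of a cofiber sequence $W \to X \to X/W$.
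\item
There is a largest $r\ge2$ for which it has a resolution of length~$r$,
and every resolution of that length has $e \ne 0$.
\end{enumerate}
\end{theorem}

We apply these results to the connective image-of-$J$ spectrum~$j$.  It
is the fiber of $\psi \colon ko \to \Sigma^4 ksp$ for $p=2$, and of
$\psi \colon \ell \to \Sigma^{2p-2} \ell$ for $p$ odd, where $\psi$ lifts
an Adams operation minus the identity.  Let $T$ be a spectrum and let
$g = \psi \wedge T \colon Y \to Z$, so that $X = j \wedge T$.  For $p$
odd we can regard $g_*$ as an endomorphism of $E_2(\ell \wedge T)$.

\begin{theorem} \label{thm:jT}
Suppose that we are in one of the following two cases.
\begin{enumerate}
\item
$p=2$ and $H^*T$ is concentrated in degrees divisible by~$4$.  Let
$L \subset E_2(Z)$ consist of the $z$ with $h_0^k z \in \im(g_*)$ for
some $k\ge0$.
\item
$p$ is odd, $\beta Q_1$ annihilates $H^*T$, and $E_2(\ell \wedge T)$ is
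concentrated in stems of one parity.  Let $L = \ker(g_*^{p-1}) \subset E_2(Z)$.
\end{enumerate}
Give $\pi_*(Y)$ the Adams filtration, and filter $\pi_*(Z)$ by
\begin{equation} \label{eq:hFil}
\hFil^s = \{ z \in \Fil^{s-1} \mid \bar z \in L \} \,.
\end{equation}
From $E_3$ onward, the Adams spectral sequence for $j \wedge T$ is
additively isomorphic to the spectral sequence of the filtered two-term
complex $g \colon \pi_*(Y) \to \pi_*(Z)$.
\end{theorem}

The case $T=S$ is the additive content of \cite[Thms.~1.2 and~5.12]{BR22}.
Case~(1) also covers $\mathbb{H}P^\infty$ and $MSp$, and case~(2) covers
$B\Sigma_p$ and all spectra with even cohomology.  For
$j \wedge B\Sigma_p$ a single tower can support differentials of two
different lengths; see Corollary~\ref{cor:B}.

\begin{remark}
The formula of~\cite{BR22} has been applied to fibers of Steenrod
operations by Bruner~\cite{Bru26} and by Dang~\cite{Dan26}, who show that
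the resulting spectral sequences collapse at~$E_3$.  Compare
Corollary~\ref{cor:strict}.  The geometric boundary theorem~\cite{Bru78},
its refinements by Behrens \cite[Lem.~A.4.1]{Beh12} and Ma~\cite{Ma23},
and the generalized Mahowald trick of Lin, Wang and Xu~\cite{LWX24}
concern cofiber sequences of towers.  To apply them to Adams spectral
sequences starting at~$E_2$, one needs one of $f$, $g$ and~$h$ to be
zero in cohomology.  When $g^* = 0$, the last formula of
Theorem~\ref{thm:collapse} is a form of Mahowald's trick, and the $g_k$
are the extension relations studied in~\cite{LWX24}.

The relative spectral sequence itself is of a familiar kind.  It is
modeled on the fiber of $\nu g$ in Pstr\k{a}gowski's synthetic
spectra~\cite{Pst23}, and is akin to the delayed Adams spectral sequence
of \cite[Ch.~11]{BR21}.  Carrick and Davies~\cite{CD24} use synthetic
fibers to build modified Adams spectral sequences for~$j$, as substitutes
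for the classical one.  The point of Theorem~\ref{thm:main} is that the
classical one can be recovered.
\end{remark}

\begin{remark}
For towers with more than two layers we obtain a comparison of spectral
sequences, but not a complete determination.
Theorem~\ref{thm:main} applies to $j \wedge T$ for every~$T$, but we have
a closed form only under the hypotheses of Theorem~\ref{thm:jT}.  We do
not use secondary cohomology, and so do not answer the questions in
\cite[\S6]{Bru26} in the form in which they are posed.
\end{remark}

Theorems~\ref{thm:main} and~\ref{thm:collapse} are proved in
Sections~\ref{sec:cofiber} and~\ref{sec:collapse}, and
Theorems~\ref{thm:yoneda} and~\ref{thm:dichotomy} in
Section~\ref{sec:tower}.  The two cases of Theorem~\ref{thm:jT} occupy
Sections~\ref{sec:two} and~\ref{sec:odd}.

\section{The relative spectral sequence of a cofiber sequence}
\label{sec:cofiber}

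Let $\sD$ be the stable $\infty$-category of cosimplicial spectra.
Truncations and homotopy groups in~$\sD$ are formed levelwise, and
$\Gamma = \Tot$ is an exact functor to spectra that preserves limits.  We
write $V/V'$ for the cofiber of a map $V' \to V$.  A cosimplicial abelian
group will be identified with its Eilenberg--MacLane object in~$\sD$.
More generally, a bounded cochain complex $P^\bullet$ of such groups has
an Eilenberg--MacLane object $|P^\bullet|$, and $\pi_{-s} \Gamma
|P^\bullet|$ is the $s$-th cohomology group of the associated double
complex.

Let $H = H\bF_p$ and $UX = H^{\wedge \bullet+1} \wedge X \in \sD$.  For an
$A$-module $M$, bounded below and of finite type, let $\Omega_t(M)$ be
the degree~$t$ part of the cosimplicial cobar construction on the dual
comodule.  The contravariant functor $\Omega_t$ is exact, and
$$
H^s(\Omega_t(M)) = \Ext^{s,t}(M) \,, \qquad
\pi_t UX \cong \Omega_t(H^*X) \,.
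$$
The Bousfield--Kan spectral sequence for $UX$ is the Adams spectral
sequence for~$X$, and $\Gamma UX$ is the $p$-completion of~$X$.  We use
the following form of Deligne's d\'ecalage; see also~\cite{Ant24}.

\begin{proposition}[{\cite[Prop.~6.3]{Lev15}}] \label{prop:dec}
For $V \in \sD$, index the spectral sequence of the tower
$\Gamma \tau_{\ge t} V$ so that it begins with
$$
E_2^{s,t} = \pi_{t-s} \Gamma(\tau_{\ge t} V/\tau_{\ge t+1} V)
	= H^s(\pi_t V) \,.
$$
It is naturally isomorphic to the Bousfield--Kan spectral sequence
for~$V$, from $E_2$ onward.
\end{proposition}

The comparison is made through the maps
$\Gamma \tau_{\ge t} V \from \Gamma^s \tau_{\ge t} V \to \Gamma^s V$, where
$\Gamma^s = \fib(\Tot \to \Tot_{s-1})$.  Both are surjective on
$\pi_{t-s}$, for connectivity reasons.  In particular,
$\Fil^s \pi_n(X)$ is the image of $\pi_n \Gamma \tau_{\ge n+s} UX$.

\begin{definition}
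Let $F_t = \fib(\tau_{\ge t} UY \to \tau_{\ge t} UZ)$.  The relative
spectral sequence is that of the tower $\Gamma F_t$, with
$E_2^{s,t}(g) = \pi_{t-s} \Gamma(F_t/F_{t+1})$.
\end{definition}

By construction,
\begin{equation} \label{eq:cone}
F_t/F_{t+1} \simeq \Sigma^t \, | \Omega_t(H^*Y) \to \Omega_t(H^*Z) | \,.
\end{equation}
The two terms of this complex give the sequence~\eqref{eq:les1}.  Its two
cohomology groups $\Omega_t(C)$ and $\Omega_t(K)$ give the
sequence~\eqref{eq:les2}.

We need two elementary lemmas.  Let
$\cdots \to V_{u+1} \to V_u \to \cdots$ be a tower of spectra.  For
$u < u' \le v < v'$, each $z \in \pi_n(V_u/V_v)$ has an image in
$\pi_n(V_u/V_{u'})$ and a boundary in $\pi_{n-1}(V_v/V_{v'})$.  Let
$\partial(u,u';v,v')$ be the relation formed by these pairs.  The
relations $\partial(u,v) = \partial(u,u+1;v,v+1)$ are the differentials in
the spectral sequence of the tower, viewed on its first page.  For
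every~$u$ we have an exact sequence
$$
\pi_*(V_{u+1}/V_{u+2}) \overset{\sigma}\longrightarrow \pi_*(V_u/V_{u+2})
	\overset{\kappa}\longrightarrow \pi_*(V_u/V_{u+1}) \,.
$$

\begin{lemma} \label{lem:corners}
Let $v \ge u+2$ and $\Delta = \partial(u,u+2;v,v+2)$.  Then
\begin{align*}
\kappa \Delta \kappa^{-1} &= \partial(u,v) \,, &
\kappa \Delta \sigma &= \partial(u+1,v) \,, \\
\sigma^{-1} \Delta \kappa^{-1} &= \partial(u,v+1) \,, &
\sigma^{-1} \Delta \sigma &= \partial(u+1,v+1) \,.
\end{align*}
\end{lemma}

\begin{proof}
By definition, composing with $\kappa^{-1}$ on the source replaces the
indices $(u,u+2)$ by $(u,u+1)$, and composing with $\kappa$ on the target
replaces $(v,v+2)$ by $(v,v+1)$.  The squares
$$
\begin{CD}
V_{u+1}/V_v @>>> V_u/V_v \\
@VVV @VVV \\
V_{u+1}/V_{u+2} @>>> V_u/V_{u+2}
\end{CD}
\qquad\qquad
\begin{CD}
V_u/V_{v+1} @>>> V_u/V_v \\
@VVV @VVV \\
\Sigma V_{v+1}/V_{v+2} @>>> \Sigma V_v/V_{v+2}
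\end{CD}
$$
are cartesian, the second one for all $u<v$.  In a cartesian square,
$\pi_n$ of the initial corner surjects onto the fiber product of the
other three groups.  The first square therefore shows that composing with
$\sigma$ on the source replaces $(u,u+2)$ by $(u+1,u+2)$.  The second
shows that composing with $\sigma^{-1}$ on the target replaces $(v,v+2)$
by $(v+1,v+2)$.
\end{proof}

\begin{lemma} \label{lem:rank}
Let $M' \overset{a}\to M \overset{b}\to M''$ and
$N' \overset{a}\to N \overset{b}\to N''$ be exact sequences of
finite-dimensional vector spaces, and let $R \subset M \times N$ be an
additive relation.  Then
$$
\rk R = \rk(bRa) + \rk(bRb^{-1}) + \rk(a^{-1}Ra) + \rk(a^{-1}Rb^{-1}) \,.
$$
\end{lemma}

\begin{proof}
The inclusions $R(0) \subset R(aM') \subset R(M)$ give
$\rk R = \rk(Ra) + \rk(Rb^{-1})$.  A relation and its inverse have the
same rank, so the same argument applies to the targets of these two
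relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $F_t \to UX$ is an isomorphism on $\pi_u$ for $u \ge t$.  The only
other homotopy group of $F_t$ is
$$
\pi_{t-1} F_t = \cok(\pi_t UY \to \pi_t UZ) = \Omega_{t-1}(\Sigma^{-1} K) \,,
$$
which maps to $\Omega_{t-1}(H^*X)$ by the injection induced by~$q$.  Hence
$G_t = \tau_{\ge t} F_t$ is the $t$-connective cover of~$UX$.  Since
$F_{t+1}$ is $t$-connective, its map to $F_t$ factors canonically
through~$G_t$.  We obtain a single tower
$$
\cdots \to G_{t+1} \to F_{t+1} \to G_t \to F_t \to G_{t-1} \to \cdots
$$
over $UX$, with
$$
G_t/F_{t+1} \simeq \Sigma^t \Omega_t(C) \,, \qquad
F_{t+1}/G_{t+1} \simeq \Sigma^t \Omega_t(\Sigma^{-1} K) \,.
$$
Put $V_{2t} = \Gamma G_t$ and $V_{2t-1} = \Gamma F_t$.  By
Proposition~\ref{prop:dec}, the even terms of this tower give the Adams
spectral sequence for~$X$.  The odd terms give the relative spectral
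sequence.

The cofiber sequence $F_{t+1}/G_{t+1} \to G_t/G_{t+1} \to G_t/F_{t+1}$ is
obtained by applying $\Sigma^t \Omega_t$ to the extension with middle
term~$H^*X$.  Thus for $u = 2t$ we have $\sigma = q^*$, $\kappa = i^*$ and
$\partial(u,u+1) = \delta_X$.  The cofiber sequence
$G_t/F_{t+1} \to F_t/F_{t+1} \to F_t/G_t$ is the Postnikov decomposition
of~\eqref{eq:cone}.  Thus for $u = 2t-1$ we have $\sigma = \iota$,
$\kappa = \rho$ and $\partial(u,u+1) = \delta_Y \delta_Z$.

Now apply Lemma~\ref{lem:corners} with $v = u+2r-2$, first for $u$ even
and then for $u$ odd.  Each component of $d_r$ or $d'_r$ becomes a
relation $\partial(w,w+l)$, as in the following table.  The parity of $w$
is determined by the source of the relation.
$$
\begin{array}{c|c|c}
\text{source} \to \text{target} & \text{component of $d_r$, and $l$}
	& \text{component of $d'_r$, and $l$} \\
\hline
K \to C & i^* d_r q^* \,,\quad 2r-3 & \iota^{-1} d'_r \rho^{-1} \,,\quad 2r-1 \\
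C \to C & i^* d_r (i^*)^{-1} \,,\quad 2r-2 & \iota^{-1} d'_r \iota \,,\quad 2r-2 \\
K \to K & (q^*)^{-1} d_r q^* \,,\quad 2r-2 & \rho d'_r \rho^{-1} \,,\quad 2r-2 \\
C \to K & (q^*)^{-1} d_r (i^*)^{-1} \,,\quad 2r-1 & \rho d'_r \iota \,,\quad 2r-3
\end{array}
$$
Matching the values of $l$ in each row gives the four families of
identities.  The entries with $l=1$ give $i^* d_2 q^* = \delta_Y \delta_Z$
and $\rho d'_2 \iota = \delta_X$.

The rank formula is Lemma~\ref{lem:rank}.  The dimensions of $E_2(X)$ are
determined by $\delta_X$.  Finally, a spectral sequence of
finite-dimensional vector spaces is determined up to isomorphism by the
dimensions of its first page and the ranks of its differentials, as one
sees by choosing bases adapted to the flags of cycles and boundaries.
\end{proof}

\begin{remark}
The identities of relations use only the exactness of $\Omega_t$.  When
restated for comodules, they hold for arbitrary spectra, and for the
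Adams spectral sequence based on any homotopy commutative
$\mathbb{E}_1$-ring $E$ with $E_* E$ flat over~$E_*$.  The same applies to
Theorems~\ref{thm:yoneda} and~\ref{thm:tower}.
\end{remark}

\section{Maps between spectra without Adams differentials}
\label{sec:collapse}

In this section the Adams spectral sequences for $Y$ and~$Z$ collapse
at~$E_2$.  Write $Y_t = \Gamma \tau_{\ge t} UY$,
$Z_t = \Gamma \tau_{\ge t} UZ$ and $\Phi_t = \Gamma F_t$.

All boundary maps $\pi_n(Y_t/Y_u) \to \pi_{n-1}(Y_u/Y_{u+1})$ vanish, and
$\lim_u Y_u = 0$.  Hence $\pi_*(Y_t) \to \pi_*(Y_t/Y_{t+1})$ is surjective
and $\pi_*(Y_{t+1}) \to \pi_*(Y_t)$ is injective.  It follows that
$\pi_n(Y_t) = \Fil^{t-n} \pi_n(Y)$, and likewise for~$Z$.

\begin{proposition} \label{prop:drel}
We have $d'_r = h' g_{r-1} f'$ for all $r\ge2$.
\end{proposition}

\begin{proof}
Let $n = t-s$, $v = t+r-1$ and $\Pi = Y_t \times_{Z_t} Z_v$.  Then $\Pi$ is
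the pushout of $\Phi_t \from \Phi_v \to Y_v$, so that
$\Pi/\Phi_v \simeq \Phi_t/\Phi_v \vee Z_v$.  If $\omega \in \pi_n(\Pi)$ has
components $z \in \pi_n(\Phi_t/\Phi_v)$ and $\zeta \in \pi_n(Z_v)$, then
the boundaries of $z$ and $\zeta$ in $\pi_{n-1}(\Phi_v)$ add up to zero.
Moreover $\zeta = gy$, where $y \in \pi_n(Y_t)$ is the image of~$\omega$.
Hence the image $x \in E_2^{s,t}(g)$ of $z$ satisfies $f'x = \bar y$ and
$(x, -h' \overline{gy}) \in d'_r$.

Every $z$ arises in this way, because $\Phi_t/\Phi_v = \Pi/Y_v$ and
$\pi_*(Y_v) \to \pi_*(\Pi)$ is injective.  This proves one inclusion.
Conversely, every $y \in \pi_n(Y_t)$ with $gy \in \pi_n(Z_v)$ lifts to
some~$\omega$.  Any $x'$ with $f'x' = \bar y$ differs from the resulting
$x$ by a class in $\im(h')$.  Such a class lifts to $\pi_n(\Phi_t)$, so
$(x', -h' \overline{gy}) \in d'_r$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
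By Theorem~\ref{thm:main} and Proposition~\ref{prop:drel}, it is enough to
check that, up to signs,
$$
f' \iota = q_Y^* \,, \quad \rho h' = i_Z^* \,, \quad
\iota^{-1} h' = \delta_Y (q_Z^*)^{-1} \,, \quad
f' \rho^{-1} = (i_Y^*)^{-1} \delta_Z \,.
$$
The cochains for $E_2(g)$ are pairs $(y,z)$ of cobar cochains for $Y$
and~$Z$, with $d(y,z) = (dy, gy-dz)$.  Here $\iota(c) = (c,0)$,
$h'(z) = (0,z)$, $f'(y,z) = y$, and $\rho(y,z)$ is the image of $z$ in
$\Omega_t(K)$.  The first two formulas follow at once.

We have $\iota[c] = h'[z]$ if and only if $c = dy$ and $z = dz' - gy$ for
some $(y,z')$.  This says that some class in $\Ext(I)$ maps to $[c]$ under
$\delta_Y$ and to $-[z]$ under~$q_Z^*$, which is the third formula.  If
$(y,z)$ is a cocycle, then $gy = dz$, so $i_Y^*[y] = \delta_Z \rho[y,z]$.
Conversely, suppose that $z$ lifts a cocycle of $\Omega_t(K)$ whose class
maps to $i_Y^*[y]$ under~$\delta_Z$.  Then $dz - gy = d(gy')$ for
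some~$y'$, and $(y, z-gy')$ is a cocycle.  This proves the fourth formula.
\end{proof}

\begin{corollary} \label{cor:strict}
If $g(\Fil^s \pi_*(Y)) = \im(\pi_*(g)) \cap \Fil^s \pi_*(Z)$ for all~$s$,
then the Adams spectral sequence for~$X$ collapses at~$E_3$.  This holds
whenever $Z$ is a sum of suspensions of~$H$.
\end{corollary}

\begin{proof}
The relations $g_k$ have rank zero for $k\ge1$.
\end{proof}

The answer takes a simple form under one further algebraic condition.  Let
$L = \ker(i_Z^*) = \im(q_Z^*)$, define $\hFil$ by~\eqref{eq:hFil}, and let
$(\hat E_r, \hat d_r)$ be the spectral sequence of the filtered complex
$g \colon \pi_*(Y) \to \pi_*(Z)$.  Here $\pi_n(Y)$ is placed in stem~$n$,
$\pi_n(Z)$ is placed in stem~$n-1$, and $\hat d_r$ raises filtration
by~$r$.  Since $\im(g_*) \subset L$, we have $\hat d_0 = 0$.

\begin{proposition} \label{prop:twoterm}
Suppose that $\im(q_Y^*) = \ker(g_*)$.  Then $(E_2(X), d_2)$ is isomorphic
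to the direct sum of $(\hat E_2, \hat d_2)$ and the acyclic complex
$\coim(\delta_Y \delta_Z) \to \im(\delta_Y \delta_Z)$, and the two spectral
sequences are isomorphic from $E_3$ onward.
\end{proposition}

\begin{proof}
We compare ranks and dimensions.  Let $J_k \subset E_2(Z)$ be the image
of~$g_k$, and let $J_{-1} = 0$.  Then $g_k(0) = J_{k-1}$ and
$J_0 = \im(g_*) \subset L$.  For $k\ge1$ the domain of $g_k$ lies in
$\ker(g_*) = \im(q_Y^*) = \ker(i_Y^*)$.  Therefore $g_k (i_Y^*)^{-1}$ has
rank zero, while $g_k q_Y^*$ has image $J_k$ and indeterminacy~$J_{k-1}$.
The relation $\delta_Y (q_Z^*)^{-1}$ has domain $L$ and kernel~$J_0$.  Put
$$
c_r = \dim \Bigl( \frac{J_{r-1} \cap L}{J_{r-2} \cap L} \Bigr)^{s+r-1,t+r-1}
	+ \dim \Bigl( \frac{J_r + L}{J_{r-1} + L} \Bigr)^{s+r,t+r} \,.
$$
By Theorem~\ref{thm:collapse}, the rank of $d_r$ on bidegree $(s,t)$ is
$c_r$ for $r\ge3$, and $c_2 + \rk(\delta_Y \delta_Z)$ for $r=2$.
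Furthermore, $c_1 = \rk(g_*) + \rk(\delta_X)$.

On the other side, there is an exact sequence
$$
0 \to (E_2(Z)/L)^{s+r,t+r} \to
	(\hFil^{s+r}/\hFil^{s+r+1}) \pi_{t-s}(Z) \to L^{s+r-1,t+r-1} \to 0 \,.
$$
The image of $g(\Fil^s) \cap \hFil^{s+r}$ in the middle group meets the
left hand group in $(J_r+L)/L$, and projects onto $J_{r-1} \cap L$.  The
image of $g(\Fil^{s+1}) \cap \hFil^{s+r}$ has the same description, with
$J_{r-1}$ and $J_{r-2}$ in place of $J_r$ and~$J_{r-1}$.  Hence
$\hat d_r$ has rank $c_r$ for all $r\ge1$.

It remains to compare the $E_2$-terms.  Our hypothesis implies that
$E_2(g) = \im(\iota) + \im(h')$.  So $\im(\rho) \cong E_2(Z)/L$, and
$\im(\iota)$ is an extension of $\ker(g_*)$ by $L/\im(g_*)$.
By~\eqref{eq:les2}, the dimension of
$\Ext^{s,t}(C) \oplus \Ext^{s,t}(\Sigma^{-1} K)$ exceeds that of
$$
\ker(g_*)^{s,t} \oplus (L/\im(g_*))^{s-1,t} \oplus (E_2(Z)/L)^{s,t+1}
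$$
by the dimension of the stated acyclic complex in bidegree~$(s,t)$.
Subtracting the ranks of $\delta_X$ into and out of this bidegree gives
$\dim E_2^{s,t}(X)$ in the first case.  It gives $\dim \hat E_2^{s,t}$ in
the second case, by the formula for~$c_1$.
\end{proof}

\section{Adams differentials in a finite tower} \label{sec:tower}

Let $X = X^0 \from \dots \from X^n \from X^{n+1} = 0$ be any tower, with
layers $Y^a = \Sigma^a(X^a/X^{a+1})$.  Set $X^a = X$ for $a<0$ and
$X^a = 0$ for $a>n$.  Let $\Sigma^a \cH^a$ be the homology at $H^*Y^a$ of
the complex
\begin{equation} \label{eq:complex}
H^*Y^0 \from H^*Y^1 \from \dots \from H^*Y^n \,,
\end{equation}
and let
$$
P^a = \im(H^*X^{a-1} \to H^*X^a) \,, \qquad
Q^a = \im(H^*(X/X^{a+1}) \to H^*(X/X^{a+2})) \,.
$$
There are evident homomorphisms $Q^a \to H^*X \to P^a$ and
$Q^a \to \cH^a \to P^a$.  The following comparison is in the spirit
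of Miller's square~\cite{Mil81}.

\begin{theorem} \label{thm:tower}
The square
$$
\begin{CD}
\Ext^{s,t}(P^a) @>>> E_2^{s,t}(X) \\
@VVV @VVV \\
\Ext^{s,t}(\cH^a) @>>> \Ext^{s,t}(Q^a)
\end{CD}
$$
is the $E_2$-term of a commutative square of spectral sequences, in which
$d_r$ has $(a,s,t)$-degree $(1-r,r,r-1)$.  For each fixed value of $a+t$,
the upper right hand corner is the Adams spectral sequence for~$X$, and
the lower left hand corner is the hyper-$\Ext$ spectral sequence of the
complex~\eqref{eq:complex} in that internal degree.
\end{theorem}

\begin{proof}
Fix $w$ and let $V^a = UX^a$.  We first construct a map of towers
$F^\bullet \to V^\bullet$ that is the $(w-a)$-connective cover on the
$a$-th layer.  (This is truncation in the Beilinson $t$-structure;
see~\cite{Ant24}.)  Start with $F^{n+1} = 0$ and put
$$
F^a = \fib\bigl( V^a \to \tau_{<w-a}(V^a/F^{a+1}) \bigr)
$$
for $0 \le a \le n$, with $F^a = F^0$ for $a<0$.  By descending induction
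$V^{a+1}/F^{a+1}$ has homotopy only in degrees $\le w-a-2$, so
$$
F^a/F^{a+1} \simeq \tau_{\ge w-a}(V^a/F^{a+1})
	\simeq \tau_{\ge w-a}(V^a/V^{a+1}) \,.
$$
Applying the same construction to $F^\bullet$, with $w+1$ in place of~$w$,
gives $\bar F^\bullet \to F^\bullet$.  We claim that the required square is
obtained by applying Proposition~\ref{prop:dec} to
$$
\begin{CD}
F^0 @>>> V^0 \\
@VVV @VVV \\
F^0/\bar F^0 @>>> V^0/\bar F^0 \,.
\end{CD}
$$
Let $t = w-a$.  We identify $\pi_t$ of three of the corners; the
identifications are compatible with the evident homomorphisms.

The object $F^0/F^a$ is $(t+1)$-connective and $F^0/F^{a-1}$ is
$(t+2)$-connective.  Thus $\pi_t F^a \to \pi_t F^{a-1} \cong \pi_t F^0$ is
surjective.  The objects $V^a/F^a$ and $V^{a-1}/F^{a-1}$ have homotopy in
degrees $<t$ and $\le t$, respectively.  Thus $\pi_t F^a \cong \pi_t V^a$,
and $\pi_t F^{a-1} \to \pi_t V^{a-1}$ is injective.  Hence
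$$
\pi_t F^0 \cong \im(\pi_t V^a \to \pi_t V^{a-1}) = \Omega_t(P^a) \,.
$$

Next, let $W^b = V^b/\bar F^b$, which has homotopy in degrees $\le w-b$.
Then $\pi_t W^0 \cong \pi_t(W^0/W^{a+2})$, and this injects into
$\pi_t(W^0/W^{a+1})$.  The fiber $\bar F^0/\bar F^b$ of
$V^0/V^b \to W^0/W^b$ is $(w+2-b)$-connective.  So this map is surjective on
$\pi_t$ for $b = a+2$, and bijective for $b = a+1$.  Hence
$$
\pi_t W^0 \cong \im\bigl( \pi_t(V^0/V^{a+2}) \to \pi_t(V^0/V^{a+1}) \bigr)
	= \Omega_t(Q^a) \,.
$$

Finally, the tower $T^b = \Sigma^{-w} F^b/\bar F^b$ has cofibers
$\Sigma^{-b} \Omega_w(H^*Y^b)$.  The object $T^b$ is the fiber of a map
$\Sigma^{-b} \Omega_w(H^*Y^b) \to \Sigma T^{b+1}$ whose target has homotopy
in degrees $\le -b$.  Such a map is determined up to homotopy by its effect
on $\pi_{-b}$, and by naturality this effect is induced by the differential
of~\eqref{eq:complex}.  Descending induction on~$b$ gives
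$T^0 \simeq |\Omega_w(H^*Y^\bullet)|$.  The spectral sequence of its
truncations is the hyper-$\Ext$ spectral sequence, and
$\pi_t(F^0/\bar F^0) = \Omega_t(\cH^a)$.
\end{proof}

\begin{lemma} \label{lem:res}
Let $n\ge1$.  The tower is a resolution of~\eqref{eq:CN} if and only if
$H^*X \to P^a$ is surjective with kernel~$C$, for each $1 \le a \le n$.  In
this case $Q^a$ maps isomorphically to $C \subset H^*X$ for $0 \le a < n$.
\end{lemma}

\begin{proof}
Suppressing suspensions, the derived exact couple of the tower consists of
exact sequences
$$
P^{a+1} \to P^{a+2} \to \cH^a \to P^a \to P^{a+1} \to \cH^{a-1} \,,
$$
with $P^0 = H^*X$, $P^{n+1} = 0$ and $\cH^n \cong P^n$.  The tower is a
resolution precisely when $\cH^a = 0$ for $0<a<n$, the map $\cH^0 \to P^0$
is injective with image~$C$, and $P^0 \to P^n$ is surjective with
kernel~$C$.  By exactness, this is equivalent to asking that
$P^1 = H^*X/C$ and that $P^a \to P^{a+1}$ is bijective for $1 \le a < n$.

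For $0 \le a < n$ the image of $Q^a$ in $H^*X$ is the kernel $C$ of
$H^*X \to H^*X^{a+1}$.  A class in $H^*(X/X^{a+1})$ that vanishes on~$X$ is
the coboundary of a class in $H^*X^{a+1}$.  The restriction of the latter
to $X^{a+2}$ extends over~$X$, so the original class vanishes in
$H^*(X/X^{a+2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yoneda}]
Apply Theorem~\ref{thm:tower} with $n = r-1$.  For $a=n$, the left hand map
in the square is the identity of $\Ext(N)$ and the top map is~$q^*$.  For
$a=0$, the horizontal maps are identities and the vertical maps are~$i^*$.
The lower left hand spectral sequence is concentrated in $a \in \{0,n\}$.
Its only differential is $d_r$, which is the composite of the $r$
connecting homomorphisms of the exact sequence defining~$e$.  This is
$x \mapsto xe$, up to sign \cite[Thm.~III.9.1]{Mac63}.

Let $\cZ$ consist of the classes with $a=n$ that survive to $E_r$ in the
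upper left hand corner.  Let $\cB$ consist of the classes with $a=0$ that
are hit before $E_r$ in the lower right hand corner.  By
Lemma~\ref{lem:res}, for $2 \le k < r$ the relevant $d_k$-differentials land
in subquotients of $\Ext(N)$ in the first case, and start from subquotients
of $\Ext(C)$ in the second.  This proves~(3).

If $x \in \cZ$, choose $y \in \Ext(P^0) = E_2(X)$ with $(x,y) \in d_r$ in the
upper left hand corner.  Mapping to the right shows that $y$ represents
$d_r(q^* x)$, and mapping down shows that $i^* y = xe$.  This is~(1).

For~(2), map the pairs $(q^* x, y)$ and $(x, xe)$ to the lower right hand
corner.  Both images lie in~$d_r$, and they have the same first coordinate.
Hence $i^* y - xe \in d_r(0) = \cB$.
\end{proof}

The groups $\cZ$ and $\cB$ cannot be omitted.  This is shown by the trivial
resolutions with $X^{r-1} = X$ or $X^1 = 0$, for any $X$ having a nonzero
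differential of length less than~$r$.

The first part of the next proof follows the pattern of Toda's obstruction
theory for realizing modules~\cite{Tod71}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Call a resolution of length $n+1$ \emph{standard} if, for each $a<n$, the
layer $Y^a$ is a sum of suspensions of~$H$ and
$H^*(\Sigma^{-a} Y^a) \to H^*X^a$ is a minimal free cover of its image.
Realizing a minimal free cover of $C \subset H^*X$ by a map $X \to Y^0$ gives
a standard resolution of length~$2$.

In a standard resolution, $H^*Y^0, \dots, H^*Y^{n-1}$ begin a minimal free
resolution of~$C$.  Writing $C_n$ for the $n$-th syzygy, we have an extension
$$
0 \to N \to H^*X^n \to \Sigma^{-n} C_n \to 0 \,,
$$
whose class corresponds to $e$ under dimension shifting.  Thus $e = 0$ if and
only if there is a retraction $\lambda \colon H^*X^n \to N$.  Given~$\lambda$,
realize a minimal free cover of $\ker(\lambda)$ by a map out of~$X^n$, and let
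$X^{n+1}$ be its fiber.  Then $P^{n+1} \cong N$, so by Lemma~\ref{lem:res} we
obtain a standard resolution of length $n+2$.

Every resolution $X^\bullet$ maps over $X$ to a standard resolution
$\tilde X^\bullet$ of the same length.  Indeed, suppose that
$X^a \to \tilde X^a$ has been constructed, with $a<n$.  Let $\lambda$ be the
composite $H^*\tilde X^a \to H^*X^a \to P^{a+1} \cong N$.  This is $q$ for
$a=0$ and a retraction for $a\ge1$, and we use it to define $\tilde X^{a+1}$.
The composite $X^{a+1} \to \tilde X^a \to \Sigma^{-a} \tilde Y^a$ is zero in
cohomology, hence null, and so we get $X^{a+1} \to \tilde X^{a+1}$.  The
induced map of exact sequences is the identity on $C$ and~$N$, so the two
resolutions have the same class~$e$.

Consequently, if some resolution of length~$r$ has $e=0$, then there is one
of length $r+1$.  By Lemma~\ref{lem:res} resolutions can be truncated.  It
remains to show that (1) holds if and only if there are resolutions of all
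lengths.  Given~(1), we may take $X^a = W$ for $1 \le a \le n$.

Conversely, choose a standard resolution $X^\bullet_{(m)}$ of length $m+1$ for
each $m\ge1$.  By minimality, the spectra $X^a_{(m)}$ are uniformly bounded
below.  Let $\mathcal U$ be a nonprincipal ultrafilter on the positive
integers, and form the ultraproducts
$$
\hat X^a = \operatorname*{colim}_{S \in \mathcal U} \prod_{m \in S} X^a_{(m)} \,.
$$
Since $H$ has finite type, $H_*$ commutes with products of uniformly bounded
below spectra \cite[Thm.~III.15.2]{Ada74}.  Hence $H_* \hat X^a$ is the
ultraproduct of the groups $H_* X^a_{(m)}$.  Since $H_* X$ is finite in each
degree, the diagonal $X \to \hat X^0$ is a homology isomorphism.

Ultraproducts are exact, so Lemma~\ref{lem:res} shows, for every $a\ge1$, that
the image of $H_* \hat X^a \to H_* \hat X^{a-1}$ maps isomorphically to the
dual $N^\vee \subset H_* X$ of~$N$.  The tower $H_* \hat X^a$ is therefore
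pro-isomorphic to~$N^\vee$.  By the Milnor sequence,
$\hat W = \lim_a \hat X^a$ has homology~$N^\vee$.  The pullback
$W = \hat W \times_{\hat X^0} X$ has the same homology, and $W \to X$
realizes~$q$.
\end{proof}

\begin{remark} \label{rem:sharp}
Every $r\ge2$ occurs in case~(2).  Take $X = S/p^r$, $C = \bF_p$ and
$N = \Sigma \bF_p$, and let $x$ generate $\Ext^{0,1}(N)$.  The first nonzero
differential on $q^* x$ is $d_r(q^* x) = h_0^r$.  For a resolution of
length~$k$ we have $x \in \cZ$ for degree reasons, and
$e \in \Ext_A^{k,k}(\bF_p, \bF_p) = \bF_p\{h_0^k\}$.
Theorem~\ref{thm:yoneda}(1) then shows that $k \le r$, and that $e=0$ if
$k<r$.

For $r\ge3$ it follows that the standard resolutions of length~$2$ for
$S/p^r$ and for $S \vee S^1$ have isomorphic long exact sequences in
cohomology, although their components $i^* d_r q^*$ differ.  The other three
components of $d_r$, for any $r\ge2$, are not determined by the long exact
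sequence either.  To see this, compare the same two spectra as fibers of maps
with $Z=0$, of maps with $Y=0$, and of self maps of~$S^1$.
\end{remark}

\section{Image-of-$J$ homology at the prime~$2$} \label{sec:two}

Let $p=2$ and $R = \Ext_{A(2)}(\bF_2, \bF_2)$, and let
$\Lambda = \bF_2[h_0, h_1, w_1]$ act through~$R$.  We take the following
facts about the case $T=S$ from Bruner and Rognes, who build on work of
Davis, Shimada--Iwai and others.  In this section bidegrees are written
as $(t-s,s)$.

\begin{proposition}[{\cite[\S3]{BR22}}] \label{prop:sphere}
\leavevmode
\begin{enumerate}
\item
The homomorphism $\psi^*$ takes the generator to $Sq^4$.  It is induced from
a homomorphism of $A(2)$-modules, and its cokernel is $A/\!/A(2)$.
\item
We have
\begin{align*}
E_2(ko) &= \bF_2[h_0, w_1]\{1, v\} \oplus \bF_2[w_1]\{h_1, h_1^2\} \,, \\
E_2(\Sigma^4 ksp) &= \bF_2[h_0, w_1]\{a, b\}
	\oplus \bF_2[w_1]\{h_1 b, h_1^2 b\} \,,
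\end{align*}
with $|v| = (4,3)$, $|w_1| = (8,4)$, $|a| = (4,0)$ and $|b| = (8,1)$.
\item
$\im(q_Y^*) = \Lambda\{1\}$, $\im(q_Z^*) = \Lambda\{a, h_1 b\}$, $g_*(1) = 0$
and $g_*(v) = h_0^3 a$.
\item
Neither $h_0 h_2$ nor $c_0$ lies in the image of $\delta_Y \delta_Z$.
\item
The algebra $R$ is generated by classes in even stems and $h_0$-power torsion
classes.
\end{enumerate}
\end{proposition}

\begin{lemma} \label{lem:two}
Let $T$ and $L$ be as in Theorem~\ref{thm:jT}(1).  Then
$\im(q_Y^*) = \ker(g_*)$ and $\im(q_Z^*) = L$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sphere}(1) and change of rings, the homomorphisms in
question are $R$-linear and depend only on the $A(2)$-module~$H^*T$.  On this
module $Sq^1$ and $Sq^2$ vanish, and so does
$Sq^4 Sq^4 = Sq^7 Sq^1 + Sq^6 Sq^2$.  It is therefore a direct sum of
suspensions of $\bF_2$ and of $H^*(C\nu)$, where $C\nu = S \cup_\nu e^4$.  The
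case $T=S$ follows from Proposition~\ref{prop:sphere}(2) and~(3), so let
$T = C\nu$.

The $ko$-module $Y = ko \wedge C\nu$ is free on classes $x_0$ and $x_4$ carried
by the two cells.  Hence
$$
E_2(Y) = E_2(ko)\{x_0, x_4\} \,, \qquad
E_2(Z) = E_2(\Sigma^4 ksp)\{x_0, x_4\} \,.
$$
We have $g_*(x_0) = 0$ and $g_*(v x_0) = h_0^3 a x_0$ from the bottom cell.
Since $Sq^4$ acts nontrivially on $H^*(C\nu)$, we also have
$g_*(x_4) = a x_0$.

To find $g_*(v x_4)$, let $u_4 \in \pi_4(ko)$ and $u_8 \in \pi_8(ko)$ be
generators, with $u_4^2 = 4u_8$ and $\psi^3(u_4) = 9u_4$.  In
$\Sigma^4 ksp = \tau_{\ge4} ko$ they are detected by $a$ and~$b$.  The formula
for $g_*(x_4)$ says that $\psi^3(x_4) = x_4 + c u_4 x_0$ with $c$ odd.  Thus
$$
(\psi^3-1)(u_4 x_4) = 8 u_4 x_4 + 36 c \, u_8 x_0 \,,
$$
and $g_*(v x_4) = h_0^2 (h_0 a x_4 + b x_0)$.  It follows that
\begin{align*}
\ker(g_*) &= \Lambda\{x_0, \ h_0^3 x_4 + v x_0, \ h_1 x_4\} \,, \\
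L &= \Lambda\{a x_0, \ h_1 b x_0, \ h_0 a x_4 + b x_0, \ h_1 b x_4\} \,.
\end{align*}

The classes $h_0^3$, $h_1$, $h_0 h_2$ and $c_0$ in $R$ are annihilated
by~$h_2$.  They therefore lift from the top cell to
$\Ext(C) = \Ext_{A(2)}(H^*(C\nu), \bF_2)$.  Under $q_Y^*$, the lifts of the
first two map to classes in $\ker(g_*)$ with top cell components $h_0^3$
and~$h_1$.  These must be $h_0^3 x_4 + v x_0$ and $h_1 x_4$.  Since $x_0$ comes
from the bottom cell, we conclude that $\im(q_Y^*) = \ker(g_*)$.

Next we show that $\im(q_Z^*) \subset L$.  In stems not divisible by~$4$ the
group $L$ is all of $E_2(Z)$.  If $z \in \Ext(I)$ lies in a stem divisible
by~$4$, then $\delta_Y(z)$ lies in an odd stem.  It is $h_0$-power torsion, by
Proposition~\ref{prop:sphere}(5) and the long exact sequence for the two cells.
Hence $h_0^k z \in \im(i_Y^*)$ and $h_0^k q_Z^*(z) \in \im(g_*)$ for some~$k$.

Finally, $a x_0$ and $h_1 b x_0$ lie in $\im(q_Z^*)$ by the case $T=S$.  The
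lifts of $h_0 h_2$ and $c_0$ have bidegrees $(7,2)$ and $(12,3)$, where
$E_2(Y)$ vanishes.  So they have the form $\delta_Y(z)$, with $z$ in bidegree
$(8,1)$ or $(13,2)$.  If $q_Z^*(z)$ were zero, then $z$ would lie in
$\im(\delta_Z)$, and projection to the top cell would contradict
Proposition~\ref{prop:sphere}(4).  Thus $q_Z^*(z)$ is a nonzero element of~$L$.
In these two bidegrees the only such elements are $h_0 a x_4 + b x_0$ and
$h_1 b x_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jT} for $p=2$]
The action of $A(1)$ on $H^*T$ is trivial.  Hence $E_2(Y)$ and $E_2(Z)$ vanish
in stems congruent to $3$ mod~$4$, and are generated over $\bF_2[h_1]$ by
classes in stems divisible by~$4$.  Both spectral sequences therefore
collapse.  The result follows from Lemma~\ref{lem:two} and
Proposition~\ref{prop:twoterm}.
\end{proof}

\begin{remark}
For $T=S$ and $k\ge1$, a generator of $\pi_{8k}(ko)$ has filtration~$4k$.  It
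maps to $2^{4+\ord_2(k)}$ times a generator of $\pi_{8k}(\Sigma^4 ksp)$, which
has filtration $4k-3$, and $L$ vanishes in this stem.  We get differentials of
length $1 + \ord_2(k)$, in agreement with \cite[Thm.~1.2]{BR22}.
\end{remark}

\section{Image-of-$J$ homology at odd primes} \label{sec:odd}

Let $p$ be odd and $m = 2p-2$.  Let $E(1) = E[\beta, Q_1]$, let $A(1)$ be
generated by $\beta$ and~$P^1$, and let
$D = A(1)/\!/E(1) = \bF_p[P^1]/((P^1)^p)$.

\begin{proposition}[{\cite[Prop.~5.3]{BR22}}] \label{prop:oddsphere}
For $T=S$, the exact sequence
$0 \from C \from H^*Y \from H^*Z \from K \from 0$ is induced, up to units, from
the sequence of $A(1)$-modules
$$
0 \from \bF_p \longleftarrow D \overset{P^1}\longleftarrow \Sigma^m D
	\xleftarrow{(P^1)^{p-1}} \Sigma^{pm} \bF_p \from 0 \,.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:jT} for $p$ odd]
After a suspension we may assume that
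$V = E_2(\ell \wedge T) = \Ext_{E(1)}(H^*T, \bF_p)$ is concentrated in even
stems.  In particular, the Adams spectral sequences for $Y$ and~$Z$ collapse.

Since $V^0$ is even, $H^*T$ is generated over $E(1)$ by classes of even degree.
Since $\beta Q_1$ acts trivially, $\beta$ and $Q_1$ vanish on classes of odd
degree.  Give $\beta$ and $Q_1$ weight~$1$ and $P^1$ weight~$0$.  Then $H^*T$
becomes a weight-graded $A(1)$-module, with even classes in weight~$0$ and odd
classes in weight~$1$.  In the Koszul complex
$\bF_p[v_0, v_1] \otimes H_* T$, the classes of filtration~$\sigma$ in even stems
have weight~$\sigma$.  So $V^\sigma$ is concentrated in weight~$\sigma$.

For a finite $D$-module $M$ in even degrees and weight~$0$, consider the
Cartan--Eilenberg spectral sequence
$$
\Ext_D^c(M, V^\sigma) \Longrightarrow
	\Ext_{A(1)}^{c+\sigma}(M \otimes H^*T, \bF_p) \,.
$$
Its differentials preserve weight and lower~$\sigma$, so they vanish.  The
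weight grading then splits the abutment, naturally in~$M$, as
$\bigoplus_c \Ext_D^c(M, V)$.  For $M = D$ only the summand with $c=0$ is
present.

Apply this to the sequence of Proposition~\ref{prop:oddsphere}, and use change
of rings.  We find that $g_*$ is a unit times the action of $P^1$ on~$V$, and
that $q_Y^*$ has image $\Hom_D(\bF_p, V) = \ker(g_*)$.  Moreover, $i_Z^*$ is the
map $(P^1)^{p-1} \colon V \to \Hom_D(\Sigma^{pm} \bF_p, V)$, followed by the
inclusion of a summand.  Hence $\ker(i_Z^*) = \ker(g_*^{p-1}) = L$, and
Proposition~\ref{prop:twoterm} applies.
\end{proof}

\begin{corollary} \label{cor:B}
Let $p$ be odd and $r\ge3$.  In the Adams spectral sequence for
$j \wedge B\Sigma_p$, the differential $d_r$ has rank one on filtration~$s$ of
stem $km-1$, for $k\ge1$, if either
\begin{enumerate}
\item $\ord_p(k) = r$ and $0 \le s \le k-p-r-1$, or
\item $\ord_p(k) = r-1$ and $k-p-r+1 \le s \le k-r-1$.
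\end{enumerate}
It is zero in all other bidegrees.
\end{corollary}

\begin{proof}
The reduced homology of $B\Sigma_p$ has generators $x_k$ and $y_k$ in degrees
$km-1$ and~$km$, for $k\ge1$.  The operation $\beta Q_1$ acts trivially, and the
Koszul differential is $y_k \mapsto v_0 x_k \pm v_1 x_{k-1}$, with $x_0 = 0$.
Thus $V$ has basis $v_0^l x_k$ for $0 \le l < k$, and
$\pi_{km-1}(\ell \wedge B\Sigma_p) \cong \bZ/p^k$, filtered by powers of~$p$.

Up to a unit, $P^1$ takes $x_k$ to $k x_{k-1}$, and it commutes with~$v_0$.
Hence $(P^1)^{p-1}$ takes $v_0^l x_{k-1}$ to a unit times
$(k-1) \cdots (k-p+1) \, v_0^l x_{k-p}$.  This is nonzero exactly when $p \mid k$
and $l < k-p$.  So $p^l \in \bZ/p^{k-1} = \pi_{km-1}(Z)$ has
$\hFil$-filtration $l$ in that case, and $l+1$ otherwise.

The cokernel of $g \colon \bZ/p^k \to \bZ/p^{k-1}$ is
$\pi_{km-2}(j \wedge B\Sigma_p)$, which is known to have order $p^\nu$ with
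$\nu = \ord_p(k)$; see \cite[\S1.5]{Rav86} and~\cite{Tho90}.  Therefore $g$ takes
$p^s$ to a unit times $p^{s+\nu}$.  For $p \nmid k$ this gives only
$\hat d_1$-differentials.  For $p \mid k$ it gives a differential of length~$\nu$
when $s+\nu < k-p$, and one of length $\nu+1$ when $k-p \le s+\nu \le k-2$.  Now
apply Theorem~\ref{thm:jT}.
\end{proof}

\begin{thebibliography}{LWX24}

\bibitem[Ada74]{Ada74}
J.~F. Adams, \emph{Stable homotopy and generalised homology},
University of Chicago Press, 1974.

\bibitem[Ant24]{Ant24}
B.~Antieau, \emph{Spectral sequences, d\'ecalage, and the Beilinson
$t$-structure}, arXiv:2411.09115.

\bibitem[Beh12]{Beh12}
M.~Behrens, \emph{The Goodwillie tower and the EHP sequence},
Mem. Amer. Math. Soc. \textbf{218} (2012), no.~1026.

\bibitem[Bru78]{Bru78}
R.~R. Bruner, \emph{Algebraic and geometric connecting homomorphisms in the
Adams spectral sequence}, Lecture Notes in Math., vol.~658, Springer, 1978,
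pp.~131--133.

\bibitem[Bru26]{Bru26}
R.~R. Bruner, \emph{The fiber of $Sq^n$}, arXiv:2601.04028.

\bibitem[BR21]{BR21}
R.~R. Bruner and J.~Rognes, \emph{The Adams spectral sequence for topological
modular forms}, Math. Surveys Monogr., vol.~253, Amer. Math. Soc., 2021.

\bibitem[BR22]{BR22}
R.~R. Bruner and J.~Rognes, \emph{The Adams spectral sequence for the
image-of-$J$ spectrum}, Trans. Amer. Math. Soc. \textbf{375} (2022),
5803--5827; arXiv:2105.02601.

\bibitem[CD24]{CD24}
C.~Carrick and J.~M. Davies, \emph{A synthetic approach to detecting
$v_1$-periodic families}, arXiv:2401.16508.

\bibitem[Dan26]{Dan26}
Dang Vo Phuc, \emph{Adams filtrations and secondary coherence for fibers of
Steenrod operations}, arXiv:2605.18906.

\bibitem[Lev15]{Lev15}
M.~Levine, \emph{The Adams--Novikov spectral sequence and Voevodsky's slice
tower}, Geom. Topol. \textbf{19} (2015), 2691--2740.

\bibitem[LWX24]{LWX24}
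W.~Lin, G.~Wang and Z.~Xu, \emph{On the last Kervaire invariant problem},
arXiv:2412.10879.

\bibitem[Ma23]{Ma23}
S.~Ma, \emph{A proof of the generalized geometric boundary theorem using
filtered spectra}, arXiv:2309.14650.

\bibitem[Mac63]{Mac63}
S.~Mac~Lane, \emph{Homology}, Springer, 1963.

\bibitem[Mil81]{Mil81}
H.~R. Miller, \emph{On relations between Adams spectral sequences, with an
application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra
\textbf{20} (1981), 287--312.

\bibitem[Pst23]{Pst23}
P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category},
Invent. Math. \textbf{232} (2023), 553--681.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres},
Academic Press, 1986.

\bibitem[Tho90]{Tho90}
R.~D. Thompson, \emph{The $v_1$-periodic homotopy groups of an unstable sphere
at odd primes}, Trans. Amer. Math. Soc. \textbf{319} (1990), 535--559.

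\bibitem[Tod71]{Tod71}
H.~Toda, \emph{On spectra realizing exterior parts of the Steenrod algebra},
Topology \textbf{10} (1971), 53--65.

\end{thebibliography}

\end{document}
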